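\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\nub}{\overline{\nu}}
\newcommand{\lga}{{(\lambda\mid\gamma)}}
\newcommand{\lmin}{{(\lambda^-\mid\gamma)}}
\newcommand{\mue}{{(\mu\mid\eta)}}
\newcommand{\ltil}{{(\widetilde\lambda\mid\gamma)}}
\newcommand{\mtil}{{(\widetilde\mu\mid\eta)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Pieri rule for partially-symmetric Macdonald polynomials]{A Short Proof of the Pieri Rule for Partially-Symmetric Macdonald Polynomials}
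\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Goodberry's rule for the product $e_1[x_1,\dotsc,x_{n-k}]\cJ_\lga$, where $\cJ_\lga$ is an integral form partially-symmetric Macdonald polynomial of type A. The coefficients are obtained directly in their fully cancelled form. We use only the Knop--Sahi recurrences and one Cherednik eigenvalue equation. The same method gives the uncancelled form of the rule and a rule for multiplication by a nonsymmetric variable.
\end{abstract}

\maketitle

\section{Introduction}

Symmetrizing a nonsymmetric Macdonald polynomial in its first $n-k$ variables produces the polynomials $P_\lga$ of Goodberry \cite{G} and Lapointe \cite{L}, whose integral forms are written $\cJ_\lga$. The main theorem of \cite{G} expands $e_1[x_1,\dotsc,x_{n-k}]\cJ_\lga$ in this basis. Goodberry and Orr \cite{GO} matched that expansion with the action of Carlsson, Gorsky and Mellit \cite{CGM} on parabolic flag Hilbert schemes, and Bechtloff Weising and Orr \cite{BO} completed the identification of the polynomials with torus-fixed points.

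The proof in \cite{G} has two stages. Following Baratta \cite{Ba}, the coefficients are first found by evaluating interpolation polynomials \cite[Theorem 4.8]{G}. The boxes of four diagrams are then sorted into five groups, and a sequence of cancellations leads to the final formula \cite[Theorem 5.7]{G}. Our goal is to reach the final formula without either stage.

We work with the integral nonsymmetric polynomials $\cE_\nu$. The Hecke operators act on them by a single two-term formula, which shows that the symmetrization of $\cE_\nu$ does not depend on the order of the symmetrized columns. We may therefore choose a different order for each coefficient that we want. With the right choice, each of $x_1,\dotsc,x_{n-k}$ contributes at most one term, and these terms agree up to powers of $t$. This proves the rule, Theorem~\ref{main}, together with its exact support. The uncancelled formula is recovered in Section~\ref{further} and nonsymmetric variables are treated in Section~\ref{nonsym}; the main proof uses neither section. No result of \cite{G} is assumed.

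Several ideas come from earlier work. Writing $x_i$ as a word in the Hecke operators and one raising operator, and expanding that word, is the method of Halverson and Ram \cite{HR} for $x_iE_\nu$. Sch\"utzer \cite{Sch} recently applied it to integral nonsymmetric Jack polynomials. The behavior of arms and legs in Lemma~\ref{moves} goes back to Sahi \cite{S} and Knop \cite{K}. That a suitable normalization makes symmetrization constant on orbits is familiar from the theory of Cherednik and Macdonald \cite{C,M}. Concha and Lapointe \cite{CL} derive Pieri rules for the related bisymmetric polynomials from evaluation symmetry. Finally, the comparison of columns in Proposition~\ref{symm} is that of \cite[Lemma 3.5]{G}, and placing equal columns together is adapted from the choice of evaluation point in \cite{G}. What we add is the way these are combined, which removes both the interpolation polynomials and the cancellations.

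All references to \cite{G} are to the arXiv version of November 2023. Remark~\ref{compare} compares notation and corrects two misprints there.

\section{Partially symmetric Macdonald polynomials}

\subsection{Nonsymmetric Macdonald polynomials}
Let $\K=\mathbb{Q}(q,t)$ and $[v]=1+t+\dotsb+t^{v-1}$. The Demazure--Lusztig operators on $\K[x_1,\dotsc,x_n]$ are
\[
T_i=t+\frac{x_{i+1}-tx_i}{x_{i+1}-x_i}(s_i-1),\qquad \Tb_i=T_i+1-t\qquad(1\le i<n),
\]
where $s_i$ exchanges $x_i$ and $x_{i+1}$. The $T_i$ satisfy the braid relations and $(T_i-t)(T_i+1)=0$, so $T_i\Tb_i=t$. From the definition, $T_ix_i=x_{i+1}\Tb_i$. Setting $\Pi=t^{1-n}x_1T_1\dotsm T_{n-1}$, we obtain by induction on $i$
\begin{equation}\label{word}
x_i=T_{i-1}\dotsm T_1\,\Pi\,\Tb_{n-1}\dotsm\Tb_i .
\end{equation}

We picture a composition $\nu\in(\Z_{\ge0})^n$ as $n$ columns of heights $\nu_1,\dotsc,\nu_n$, and write $m_s(\nu)$ for the number of columns of height $s$. Order the columns by increasing height, breaking ties from left to right. The \emph{rank} of column $i$ in this order and its \emph{eigenvalue} are
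\[
\rho_i=\#\{i'\mid \nu_{i'}<\nu_i\}+\#\{i'\le i\mid \nu_{i'}=\nu_i\},\qquad \nub_i=q^{\nu_i}t^{\rho_i-n}.
\]
Distinct columns have distinct eigenvalues. Let $\pi\nu=(\nu_n+1,\nu_1,\dotsc,\nu_{n-1})$. Every column keeps its rank under $\pi$, and also when two adjacent columns of different heights are exchanged. Thus
\begin{equation}\label{travel}
\overline{s_i\nu}=s_i\nub\quad\text{if }\nu_i\ne\nu_{i+1},\qquad\qquad
\overline{\pi\nu}=(q\nub_n,\nub_1,\dotsc,\nub_{n-1}).
\end{equation}

Let $E_\nu$ be the nonsymmetric Macdonald polynomial in the conventions of \cite{HHL}. It is homogeneous of degree $|\nu|$, and the $E_\nu$ form a basis of $\K[x_1,\dotsc,x_n]$. With $\omega f=f(x_2,\dotsc,x_n,q^{-1}x_1)$, we have
\begin{align}
T_iE_\nu&=\begin{cases}E_{s_i\nu}-\dfrac{1-t}{1-\nub_i/\nub_{i+1}}\,E_\nu&\text{if }\nu_i>\nu_{i+1},\\[2mm] tE_\nu&\text{if }\nu_i=\nu_{i+1},\end{cases}\label{KS1}\\
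E_{\pi\nu}&=q^{\nu_n}x_1\,\omega E_\nu,\label{KS2}\\
T_1\dotsm T_{n-1}E_\nu&=t^{n-1}\nub_n\,\omega E_\nu.\label{eigen}
\end{align}
The first two are the Knop--Sahi recurrences \cite[Section 2]{HHL}. The third says that $E_\nu$ is an eigenfunction of the $n$th Cherednik operator; see \cite{C,K}, or \cite[Section 1]{HR}, where $T_i$ denotes our $t^{-1/2}T_i$. These are the only facts about Macdonald polynomials that we quote.

\subsection{Partially symmetric Macdonald polynomials}
Fix $0\le k<n$ and put $m=n-k$. We call the first $m$ columns \emph{symmetric} and the others \emph{nonsymmetric}. Let $e^+=\sum_{\sigma\in S_m}T_\sigma$, so that
\[
e^+T_i=T_ie^+=te^+\qquad(i<m).
\]
The operator $e^+$ commutes with multiplication by $S_m$-invariant polynomials, such as $e_1=x_1+\dotsb+x_m$ and $x_{m+1},\dotsc,x_n$.

\begin{dfn}
For a partition $\lambda\in(\Z_{\ge0})^m$ and a composition $\gamma\in(\Z_{\ge0})^k$, let
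\[
P_\lga=\frac{e^+E_\lga}{W_\lambda(t)},\qquad W_\lambda(t)=\prod_{s\ge0}[1][2]\dotsm[m_s(\lambda)].
\]
\end{dfn}

Here and below, zeros count as parts of $\lambda$. An \emph{arrangement} of $\lga$ is a composition obtained by permuting its symmetric columns. The eigenvalue of a nonsymmetric column is the same in every arrangement. So is the eigenvalue of the $v$th symmetric column of a given height, counted from the left.

\subsection{Diagrams and their statistics}
A box of $\nu$ is a pair $\square=(i,s)$ with $1\le s\le\nu_i$. Its leg is $\ell=\nu_i-s$, and it has two arms,
\begin{align*}
a&=\#\{i'<i\mid s\le\nu_{i'}\le\nu_i\}+\#\{i'>i\mid s-1\le\nu_{i'}<\nu_i\},\\
\widetilde a&=\#\{i'<i\mid s\le\nu_{i'}\le\nu_i\}+\#\{i'>i\mid s\le\nu_{i'}<\nu_i\}.
\end{align*}
The integral forms are $\cE_\nu=\xi_\nu E_\nu$ and $\cJ_\lga=j_\lga P_\lga$, where
\[
\xi_\nu=\prod_{\square\in\nu}(1-q^{\ell+1}t^{a+1}),\qquad
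j_\lga=\prod_{\square\in\lambda^-}(1-q^{\ell}t^{\widetilde a+1})\prod_{\square\in\gamma}(1-q^{\ell+1}t^{a+1}).
\]
In $j_\lga$, the statistics are taken in $\lmin$, with $\lambda^-$ the weakly increasing rearrangement of $\lambda$.

\section{Properties of the Integral Forms}

\subsection{Action of the operators}
Define
\[
A(y,z)=\frac{(t-1)z}{z-y},\qquad B(y,z)=\frac{ty-z}{y-z}.
\]
Note that $A(y,z)+B(y,z)=t$ and $B(y,z)+B(z,y)=1+t$.

\begin{lem}\label{moves}
For any $\nu$ and any $i<n$, with $y=\nub_i$ and $z=\nub_{i+1}$,
\begin{align}
T_i\cE_\nu&=A(y,z)\,\cE_\nu+B(y,z)\,\cE_{s_i\nu},\label{T}\\
\Tb_i\cE_\nu&=\frac yz\,A(y,z)\,\cE_\nu+B(y,z)\,\cE_{s_i\nu},\label{Tbar}\\
\Pi\,\cE_\nu&=\frac{q^{-\nu_n}\nub_n}{1-qt^n\nub_n}\,\cE_{\pi\nu}.\label{Pi}
\end{align}
Moreover, $B(y,z)=0$ if and only if $\nu_i=\nu_{i+1}$.
\end{lem}

\begin{proof}
We have $B(y,z)=0$ exactly when $z=ty$, that is, when $\nu_i=\nu_{i+1}$. In that case \eqref{T} is \eqref{KS1}.

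Suppose $\nu_i>\nu_{i+1}$. Exchanging the two columns preserves the leg and the arm $a$ of every box, except that the arm of $(i,\nu_{i+1}+1)$ drops by one. This arm counts the columns with rank in $[\rho_{i+1},\rho_i)$, so the box has $q^{\ell+1}t^a=y/z$. Hence $\xi_\nu/\xi_{s_i\nu}=(1-ty/z)/(1-y/z)=B(y,z)$, and \eqref{KS1} becomes \eqref{T}, which we can write as
\begin{equation}\label{difference}
(T_i-t)\cE_\nu=B(y,z)(\cE_{s_i\nu}-\cE_\nu).
\end{equation}
By the quadratic relation, $T_i$ acts by $-1$ on $\cE_{s_i\nu}-\cE_\nu$. Therefore
\[
(T_i-t)\cE_{s_i\nu}=(B(y,z)-1-t)(\cE_{s_i\nu}-\cE_\nu)=B(z,y)(\cE_\nu-\cE_{s_i\nu}),
\]
which is \eqref{T} for $s_i\nu$. Adding $(1-t)\cE_\nu$ to \eqref{T} gives \eqref{Tbar}.

Equations \eqref{KS2} and \eqref{eigen} give $\Pi E_\nu=q^{-\nu_n}\nub_nE_{\pi\nu}$. Send the box $(i,s)$ of $\nu$ to the box $(i+1,s)$ of $\pi\nu$ if $i<n$, and to $(1,s+1)$ if $i=n$. This preserves $\ell$ and $a$. The one remaining box, $(1,1)$, has $\ell=\nu_n$ and $a=\rho_n-1$. So $\xi_{\pi\nu}/\xi_\nu=1-qt^n\nub_n$, and \eqref{Pi} follows.
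\end{proof}

In \eqref{T} and \eqref{Tbar}, we say that column $i$ \emph{stays} in the first term and \emph{passes} column $i+1$ in the second. A column never passes one of the same height. By \eqref{travel}, columns therefore keep their eigenvalues in every nonzero term.

\subsection{Symmetrization}
Consider the $v$th symmetric column of height $d$ in an arrangement $\nu$ of $\lga$. For $0\le s\le d$, put
\begin{equation}\label{hooks}
\alpha_s=v+\#\{i\mid s\le\nu_i<d\},\qquad H_s=1-q^{d-s}t^{\alpha_s}.
\end{equation}
The rank of the column is $\alpha_0$. If $y$ is its eigenvalue, then $H_0=1-t^ny$ and $H_d=1-t^v$. In any arrangement, its box in row $s$ has $\widetilde a+1=\alpha_s$.

\begin{prop}\label{symm}
For every arrangement $\nu$ of $\lga$,
\[
e^+\cE_\nu=N_\lga\,\cJ_\lga,\qquad\text{where}\quad N_\lga=\prod_{i=1}^m\frac{1-t^n\nub_i}{1-t}.
\]
\end{prop}

\begin{proof}
For $i<m$, applying $e^+$ to \eqref{difference} shows that $e^+\cE_{s_i\nu}=e^+\cE_\nu$. We may thus take $\nu=\lga$, and we must show that $\xi_\nu W_\lambda(t)/j_\lga=N_\lga$.

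The nonsymmetric boxes contribute equally to $\xi_\nu$ and $j_\lga$. Consider the $v$th symmetric column of height $d$. In $\nu$ all shorter columns lie to its right, so its box in row $s$ has $a+1=\alpha_{s-1}$. The column therefore contributes $H_0\dotsm H_{d-1}$ to $\xi_\nu$. It contributes $H_1\dotsm H_d$ to $j_\lga$, and $[v]=H_d/(1-t)$ to $W_\lambda(t)$. Its net contribution is $H_0/(1-t)$, as required.
\end{proof}

Since $T_if=tf$ is equivalent to $s_if=f$, the image of $e^+$ consists of $S_m$-invariants, on which $e^+$ acts by a nonzero scalar. By Proposition~\ref{symm} the $\cJ_\lga$ span the invariants, and counting in each degree shows that they form a basis.

\section{Multiplication Rules}

\subsection{Setup and notation}
Fix $\lga$, and let $w_1,\dotsc,w_k$ be the eigenvalues of its nonsymmetric columns.

\begin{dfn}
Let $d\ge0$ and $I=\{b_1<\dotsb<b_r\}\subseteq[1,k]$, possibly empty. Put $b_0=0$, $b_{r+1}=k+1$ and $\gamma_0=d$. The pair $(d,I)$ is \emph{maximal} if
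\[
\gamma_j\ne\gamma_{b_u}\qquad\text{whenever } 0\le u\le r\text{ and } b_u<j<b_{u+1}.
\]
For such a pair, let $c=\gamma_{b_r}$, and define $\eta\in(\Z_{\ge0})^k$ by
\[
\eta_{b_u}=\gamma_{b_{u-1}}\quad(1\le u\le r),\qquad \eta_j=\gamma_j\quad(j\notin I).
\]
If $d$ is a part of $\lambda$, let $\mu$ be the partition obtained from $\lambda$ by replacing one part $d$ with $c+1$. The set of all $\mue$ arising in this way is denoted $\mathbb{M}_\lga$.
\end{dfn}

Until Section~\ref{nonsym}, $d$ is always a part of $\lambda$. Let $w_0$ be the eigenvalue of the rightmost symmetric column of height $d$, and put $Y=qw_{b_r}$. For any arrangement $\nu$ of $\lga$, define
\begin{align}
p'_I&=\prod_{u=1}^rA(w_{b_{u-1}},w_{b_u})\prod_{u=0}^r\ \prod_{b_u<j<b_{u+1}}B(w_{b_u},w_j),\label{pI}\\
L_d&=\frac1{1-t^nw_0}\prod_{i\le m,\ \nu_i\ne d}B(w_0,\nub_i).\label{Ld}
\end{align}
Neither depends on the arrangement. Both are nonzero, because each factor $B$ involves columns of different heights.

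\subsection{Expansion support}

\begin{lem}\label{sweep}
Let $\nu=(\kappa,d\mid\gamma)$ be an arrangement of $\lga$ whose $m$th part is $d$. Then
\begin{align}
\Pi\,\Tb_{n-1}\dotsm\Tb_m\,\cE_\nu&=\sum_I\frac{q^{-c}w_0\,p'_I}{1-t^nY}\,\cE_{(c+1,\kappa\mid\eta)},\label{sweep1}\\
e^+\Pi\,\Tb_{n-1}\dotsm\Tb_m\,\cE_\nu&=\frac{N_\lga}{1-t^nw_0}\sum_Iq^{-c}w_0\,p'_I\,\cJ_\mue,\label{sweep2}
\end{align}
where the sums are over all $I$ with $(d,I)$ maximal. Furthermore, each $\mue\in\mathbb{M}_\lga$ arises from exactly one pair $(d,I)$.
\end{lem}

\begin{proof}
Expand $\Tb_m,\dotsc,\Tb_{n-1}$ in turn by \eqref{Tbar}. At the step $\Tb_{m+j-1}$, a moving column meets the column $\gamma_j$. Either it passes and keeps moving, or it stays and $\gamma_j$ becomes the moving column. Let $I$ be the set of $j$ at which it stays. For $b_u<j\le b_{u+1}$ the moving column is $\gamma_{b_u}$, so the term is nonzero exactly when $(d,I)$ is maximal. The factors $y/z$ in \eqref{Tbar} telescope, and the term equals
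\[
\frac{w_0}{w_{b_r}}\,p'_I\;\cE_{(\kappa,\eta,c)}.
\]
Its last column has eigenvalue $w_{b_r}$, so \eqref{Pi} gives \eqref{sweep1}.

By \eqref{travel}, the nonsymmetric eigenvalues of $(c+1,\kappa\mid\eta)$ are
\begin{equation}\label{neweigen}
\overline\eta_{b_u}=w_{b_{u-1}},\qquad\overline\eta_j=w_j\quad(j\notin I),
\end{equation}
and its symmetric eigenvalues are those of $\nu$ with $w_0$ replaced by $Y$. Hence
\begin{equation}\label{Nratio}
\frac{N_\mue}{N_\lga}=\frac{1-t^nY}{1-t^nw_0},
\end{equation}
and \eqref{sweep2} follows from Proposition~\ref{symm}.

Since $w_0,\dotsc,w_k$ are distinct, \eqref{neweigen} gives $I=\{j\mid\overline\eta_j\ne w_j\}$. If $I\ne\emptyset$, then $d=\eta_{b_1}$. If $I=\emptyset$, then $\mu$ is obtained from $\lambda$ by increasing a part $d$ by one, which again determines $d$.
\end{proof}

\subsection{Pieri coefficient computation}
The final formula of \cite{G} involves two products over boxes of $\lmin$. With all statistics taken in that diagram, they are
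\[
F_d=\prod_{(i,d+1)\in\lambda^-}\frac{t-q^{\ell+1}t^{a+1}}{1-q^{\ell+1}t^{a+1}},\qquad
j_2=\prod_{(i_0,s)\in\lambda^-}\frac{1-q^{\ell}t^{\widetilde a+1}}{1-q^{\ell+1}t^{\widetilde a+1+m_{s-1}(\gamma)}}.
\]
The first runs over row $d+1$ of $\lambda^-$. The second runs over column $i_0$, the rightmost column of height $d$ in $\lambda^-$.

\begin{thm}[{\cite[Theorem 5.7 and Corollary 4.10]{G}}]\label{main}
We have
\[
(x_1+\dotsb+x_{n-k})\,\cJ_\lga=\sum_{\mue\in\mathbb{M}_\lga}\cA^\lga_\mue\,\cJ_\mue,
\]
where, if $\mue$ arises from the maximal pair $(d,I)$,
\begin{equation}\label{A}
\cA^\lga_\mue=[m_d(\lambda)]\,L_d\cdot p'_I\,q^{-c}w_0=\frac{F_d\,j_2}{1-t}\cdot p'_I\,q^{-c}w_0 .
\end{equation}
All of these coefficients are nonzero.
\end{thm}

\begin{proof}
By Proposition~\ref{symm} and \eqref{word}, for \emph{every} arrangement $\nu$ of $\lga$,
\begin{equation}\label{key}
N_\lga\,e_1\cJ_\lga=\sum_{i=1}^me^+x_i\,\cE_\nu
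=e^+\Pi\,\Tb_{n-1}\dotsm\Tb_m\left(\sum_{i=1}^mt^{i-1}\,\Tb_{m-1}\dotsm\Tb_i\,\cE_\nu\right).
\end{equation}
The sum in parentheses is a combination of the $\cE_{\nu'}$, with $\nu'$ an arrangement of $\lga$. By Lemma~\ref{sweep}, only elements of $\mathbb{M}_\lga$ occur in the expansion. Moreover, if $\mue$ arises from $(d,I)$, only the $\nu'$ with $\nu'_m=d$ contribute to its coefficient.

To compute this coefficient, let $v=m_d(\lambda)$ and choose $\nu$ with $\nu_1=\dotsb=\nu_v=d$. The summands with $i>v$ move no column of height $d$, so they contribute nothing. For $i\le v$, the operators $\Tb_i,\dotsc,\Tb_{v-1}$ fix $\cE_\nu$. After that, $\nu'_m=d$ forces column $v$, whose eigenvalue is $w_0$, to pass all the remaining symmetric columns. So there is a single relevant $\nu'$, and its coefficient in the parentheses is
\[
(1+t+\dotsb+t^{v-1})\prod_{i=v+1}^mB(w_0,\nub_i).
\]
Now \eqref{sweep2} gives the first expression in \eqref{A}, which is nonzero.

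It remains to show that $(1-t^v)L_d=F_d\,j_2$. Take $\nu=\lmin$ in \eqref{Ld}. For a symmetric column $i$ taller than $d$, the arm $a$ of the box $(i,d+1)$ counts the columns ranked strictly between columns $i_0$ and $i$. Thus $\nub_i/w_0=q^{\ell+1}t^{a+1}$, and the factors $B(w_0,\nub_i)$ from the taller columns multiply to $F_d$.

For the shorter columns, use the notation \eqref{hooks} for column $i_0$, and let $1\le s\le d$. The $g$th symmetric column of height $s-1$ has $w_0/\nub_i=q^{d-s+1}t^{\alpha_{s-1}-g}$. The product over $g$ telescopes, and $\alpha_{s-1}-m_{s-1}(\lambda)=\alpha_s+m_{s-1}(\gamma)$, so
\[
\prod_{i\le m,\ \nu_i=s-1}B(w_0,\nub_i)=\frac{H_{s-1}}{1-q^{d-s+1}t^{\alpha_s+m_{s-1}(\gamma)}}.
\]
Multiplying over $s$, and then by $(1-t^v)/(1-t^nw_0)=H_d/H_0$, changes each numerator $H_{s-1}$ to $H_s$. Since the box $(i_0,s)$ has $\ell=d-s$ and $\widetilde a+1=\alpha_s$, the result is $j_2$.
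\end{proof}

\begin{rem}\label{compare}
In the notation of \cite{G}, our $b_u$, $d$, $c+1$, $w_0$ and $Y$ are $t_u$, $\widetilde\lambda_{n-k}$, $\widetilde\mu_h$, $\overline{\ltil}_{n-k}$ and $\overline{\widetilde\mu}_h$. By \eqref{neweigen}, our $p'_I$ is the $p'_{I_1}$ defined there. The second expression in \eqref{A} is then the formula of \cite[Theorem 5.7]{G} factor by factor, apart from two misprints.

First, the definition of $\eta$ preceding \cite[Corollary 4.11]{G} shifts the entries in the wrong direction; the figures in that paper agree with our definition. Second, $j_2$ is printed there with the multiplicities of $\eta$ in place of those of $\gamma$. To see that $\gamma$ is correct, take $n=2$ and $k=1$. Then $\cJ_{(1\mid0)}=(1-t)x_1$, $\cJ_{(1\mid1)}=(1-t)(1-qt^2)x_1x_2$, and $\cJ_{(2\mid0)}=(1-t)\bigl((1-qt)x_1^2+q(1-t)x_1x_2\bigr)$, so
\[
x_1\cJ_{(1\mid0)}=\frac{1}{1-qt}\,\cJ_{(2\mid0)}-\frac{q(1-t)}{(1-qt)(1-qt^2)}\,\cJ_{(1\mid1)}.
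\]
The factor $1-qt^2$ is the denominator of $j_2$. It requires the multiplicity $m_0(\gamma)=1$, whereas $m_0(\eta)=0$.
\end{rem}

\subsection{Further coefficient results}\label{further}
By Theorem~\ref{main}, the coefficient of $P_\mue$ in $e_1P_\lga$ is
\[
C^\lga_\mue=\cA^\lga_\mue\,j_\mue/j_\lga.
\]
For completeness, we show that the uncancelled expression for it in \cite{G} also follows from Lemma~\ref{sweep}, by a change of normalization.

For an arrangement $\nu$ of $\lga$, let $f_\nu$ be the coefficient of $E_\nu$ in $P_\lga$. Put
\[
\epsilon_\nu=\prod_{i=1}^n\nub_i^{\,\nu_i}\prod_{\square\in\nu}(1-q^{-\ell-1}t^{-a}),
\]
which is the product written $E^*_\nu(\nub)$ in \cite{G}. Given a maximal pair $(d,I)$, let $\widetilde\mu$ be a rearrangement of $\mu$ whose parts equal to $c+1$ occupy exactly the positions $h,\dotsc,m$. Let $\widetilde\lambda=(\widetilde\mu_1,\dotsc,\widetilde\mu_{m-1},d)$. Finally, let $p_I$ be \eqref{pI} with each $B(y,z)$ replaced by $B(z,y)$, and let
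\[
p_2=[m-h+1]\,(Y-t^{1-n})\prod_{i<h}B\Bigl(\overline{\mtil}_i,\,Y\Bigr).
\]

\begin{prop}[{\cite[Theorem 4.8 and Corollary 4.11]{G}}]
We have
\[
C^\lga_\mue=\frac{f_\ltil}{f_\mtil}\cdot w_0\,p_I\,p_2\cdot\frac{\epsilon_\ltil}{\epsilon_\mtil}.
\]
\end{prop}

\begin{proof}
Let $G_\nu=E_\nu/\epsilon_\nu$. The box comparisons in the proof of Lemma~\ref{moves} give $\epsilon_{s_i\nu}/\epsilon_\nu=B(z,y)$ for $\nu_i>\nu_{i+1}$, and $\epsilon_{\pi\nu}/\epsilon_\nu=q^{\nu_n}(q\nub_n-t^{1-n})$. Hence \eqref{T} and \eqref{Tbar} hold for the $G_\nu$, with passing coefficient $B(z,y)$ when $\nu_i\neq\nu_{i+1}$ and no passing term otherwise. Also $\Pi G_\nu=\nub_n(q\nub_n-t^{1-n})G_{\pi\nu}$. So \eqref{sweep1} becomes
\[
\Pi\,\Tb_{n-1}\dotsm\Tb_m\,G_{(\kappa,d\mid\gamma)}=\sum_Iw_0\,p_I\,(Y-t^{1-n})\,G_{(c+1,\kappa\mid\eta)}.
\]

Write $P_\lga=\sum_\nu f_\nu\epsilon_\nu G_\nu$, summed over arrangements. For $i<m$, the coefficient of $G_\nu$ in $(T_i-t)P_\lga=0$ gives $f_\nu\epsilon_\nu=f_{s_i\nu}\epsilon_{s_i\nu}$. In particular no $f_\nu$ vanishes. Since $\Tb_i$ fixes $P_\lga$ for $i<m$, equation \eqref{word} gives
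\[
e_1P_\lga=\sum_{i=1}^mT_{i-1}\dotsm T_1\,\Pi\,\Tb_{n-1}\dotsm\Tb_m\,P_\lga .
\]
The coefficient of $G_\mtil$ on the left is $C^\lga_\mue f_\mtil\epsilon_\mtil$. On the right, by Lemma~\ref{sweep}, only arrangements $(\kappa,d\mid\gamma)$ and the given set $I$ contribute. The column of height $c+1$ created by $\Pi$ cannot end before position $h$. So $i\ge h$, and this column passes at each of $T_1,\dotsc,T_{h-1}$. This forces $(\kappa,d)=\widetilde\lambda$, after which $T_h,\dotsc,T_{i-1}$ each act by $t$. Summing over $h\le i\le m$ gives $f_\ltil\epsilon_\ltil\,w_0\,p_I\,p_2$.
\end{proof}

\subsection{Multiplication by a nonsymmetric variable}\label{nonsym}
Call a maximal pair $(d,I)$ \emph{of the first kind} if $d$ is a part of $\lambda$. Call it \emph{of the second kind} if $d=c+1$ and $d$ is not a part of $\lambda$. For the second kind, put $\mu=\lambda$ and $w_0=Y=qw_{b_r}$, and define $p'_I$ and $L_d$ by \eqref{pI} and \eqref{Ld}.

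\begin{thm}\label{xj}
For $1\le j\le k$,
\[
x_{m+j}\,\cJ_\lga=\sum_{(d,I)}\cD_{d,I}\,\cJ_\mue,
\]
summed over the maximal pairs of either kind with $j\in I$. Distinct pairs give distinct $\mue$. If $j=b_u$, then
\[
\cD_{d,I}=\begin{cases}
\dfrac{w_j-w_{b_{u-1}}}{w_0-Y}\;\cA^\lga_\mue&\text{for the first kind},\\[4mm]
\dfrac{w_j-w_{b_{u-1}}}{t-1}\;q^{-c}\,p'_I\,L_d&\text{for the second kind}.
\end{cases}
\]
\end{thm}

\begin{proof}
For every arrangement $\nu$ of $\lga$, Proposition~\ref{symm} and \eqref{word} give
\[
N_\lga\,x_{m+j}\cJ_\lga=e^+\,(T_{m+j-1}\dotsm T_{m+1})\,(T_m\dotsm T_1)\,(\Pi\,\Tb_{n-1}\dotsm\Tb_{m+j})\,\cE_\nu .
\]
We expand the three brackets from right to left, as in Lemma~\ref{sweep}.

The right bracket chooses $I\cap[j,k]$, which contains $j$, and puts a column of height $c+1$ and eigenvalue $Y$ in front. It contributes $q^{-c}w_j/(1-t^nY)$ times the factors of $p'_I$ at positions after $j$. The middle bracket permutes the first $m+1$ columns. It leaves in position $m+1$ a column of some height $d$, equal to $c+1$ or to a part of $\lambda$. Columns of equal height keep their order, so its eigenvalue is $w_0$. The left bracket chooses $I\cap[1,j-1]$ and contributes the factors of $p'_I$ at positions before $j$.

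Every nonzero term thus has $(d,I)$ maximal and ends at an arrangement of $\mue$, and \eqref{neweigen} and \eqref{Nratio} hold. As before, $\eta$ and its eigenvalues determine $I$ and $d=\eta_{b_1}$. The only factor of $p'_I$ not yet seen is $A(w_{b_{u-1}},w_j)$. Therefore
\[
\cD_{d,I}=\frac{w_j-w_{b_{u-1}}}{t-1}\cdot\frac{q^{-c}p'_I}{1-t^nw_0}\cdot M,
\]
where $M$ is the sum of the coefficients of the terms from the middle bracket that leave height $d$ in position $m+1$.

For the second kind, the front column must pass all the others, and $M=(1-t^nw_0)L_d$. For the first kind, choose $\nu$ to begin with its $v=m_d(\lambda)$ symmetric columns of height $d$. Since $A+B=t$, the coefficients of all terms from $T_v\dotsm T_1$ sum to $t^v$. Each term leaves height $d$ in position $v+1$, apart from the one in which the front column passes $v$ times, and that one is zero if $d=c+1$. The remaining terms have total coefficient
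\[
t^v-\prod_{g=0}^{v-1}B(Y,t^{-g}w_0)=t^v-\frac{t^vY-w_0}{Y-w_0}=[v]\,A(Y,w_0).
\]
The column in position $v+1$ must then pass the other symmetric columns. So $M=[v]\,A(Y,w_0)(1-t^nw_0)L_d$, and comparison with \eqref{A} completes the proof.
\end{proof}

\begin{rem}
Theorem~\ref{xj} plays the role of \cite[Theorem 4.13]{G}, but it is not a transcription of it. The indices listed there include no terms of the second kind. Such terms do occur: for $n=2$ and $k=1$ we have $x_2\cJ_{(0\mid0)}=(\cJ_{(0\mid1)}-\cJ_{(1\mid0)})/(1-qt)$. The proportionality of $\cD_{d,I}$ and $\cA^\lga_\mue$ has a counterpart for nonsymmetric polynomials in \cite{HR,Sch}.
\end{rem}

We close by recomputing the coefficient in \cite[Example 5.8]{G}.

\begin{ex}
Let $\lga=(3,1,1\mid1,0,1)$, $d=1$ and $I=\{1,3\}$. Then $c=1$, $\mue=(3,2,1\mid1,0,1)$, and $(w_0,w_1,w_2,w_3)=(qt^{-3},qt^{-2},t^{-5},qt^{-1})$. The only symmetric column of height other than $1$ has eigenvalue $q^3$. Hence
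\[
p'_I=t^2\,\frac{1-qt^4}{1-qt^3},\qquad
L_1=\frac{B(qt^{-3},q^3)}{1-qt^3}=\frac{t(1-q^2t^2)}{(1-qt^3)(1-q^2t^3)},
\]
and \eqref{A} gives
\[
\cA^{(3,1,1\mid1,0,1)}_{(3,2,1\mid1,0,1)}=[2]\,L_1\,p'_I\,t^{-3}=\frac{(1+t)(1-q^2t^2)(1-qt^4)}{(1-q^2t^3)(1-qt^3)^2},
\]
in agreement with \cite{G}.
\end{ex}

\end{document}
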